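\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\renewcommand{\mod}{\mathsf{mod}\,}
\newcommand{\Fac}{\mathsf{Fac}\,}
\newcommand{\Sub}{\mathsf{Sub}\,}
\newcommand{\Filt}{\mathsf{Filt}\,}
\newcommand{\tors}{\mbox{\rm tors}\,}
\newcommand{\ftors}{\mbox{\rm f-tors}\,}
\newcommand{\sT}{\mathsf T}
\newcommand{\sF}{\mathsf F}
\newcommand{\sU}{\mathsf U}
\newcommand{\sV}{\mathsf V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
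\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\oT}{\overline{\mathcal T}}
\newcommand{\oF}{\overline{\mathcal F}}
\newcommand{\lp}{{}^\perp}
\newcommand{\wP}{\widetilde P}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Lattices of functorially finite torsion classes]{When functorially finite torsion classes form a lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} 16G10, 16G20, 18E40.}
\thanks{{\em Key words and phrases.} Torsion class, lattice, brick, $\tau$-tilting module, stability.}

\begin{abstract}
Let $\Lambda$ be any finite dimensional algebra over an algebraically closed field. We prove that its functorially finite torsion classes form a lattice if and only if functorial finiteness of a torsion class generated by one module can be tested on the Serre subcategories with two simple modules. This extends a theorem of Iyama, Reiten, Thomas and Todorov from path algebras to all algebras.
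\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Throughout, $\Lambda$ is a basic finite dimensional algebra over an algebraically closed field $k$, with simple modules $S_1,\dots,S_n$. The torsion classes in $\mod\Lambda$ form a complete lattice $\tors\Lambda$. Those of the form $\Fac M$ are the functorially finite ones, and they form a subposet $\ftors\Lambda$ isomorphic to the poset of support $\tau$-tilting modules \cite{AIR}. Iyama, Reiten, Thomas and Todorov \cite{IRTT} raised the following question.

\begin{question}\label{question}
For which algebras $\Lambda$ is $\ftors\Lambda$ a lattice?
\end{question}

They showed that $\ftors\Lambda$ is a \emph{complete} lattice exactly when it is finite, that is, when $\Lambda$ is $\tau$-tilting finite. Their main theorem answers Question \ref{question} for the path algebra of a connected acyclic quiver: the quiver must be Dynkin or have at most two vertices. Ringel \cite{Ri} extended this to hereditary artin algebras. As far as we know, this is the most general answer obtained so far. The dichotomy fails for algebras with relations, see Example \ref{radical}.

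We give an answer for every $\Lambda$. For $i\ne j$ let $\cS_{ij}:=\Filt(S_i,S_j)$. This is the module category of a factor algebra $\Lambda_{ij}$ with two simple modules. Call a torsion class $\cT$ \emph{pairwise finite} if all the classes $\cT|_{ij}:=\cT\cap\cS_{ij}$ are functorially finite. Functorially finite classes are pairwise finite. Write $\sT(M)$ for the smallest torsion class containing $M$, and $\lp M$ for the class of modules with no nonzero map to $M$.

\begin{theorem}\label{main}
For any $\Lambda$ the following are equivalent.
\begin{itemize}
\item[(a)] $\ftors\Lambda$ is a lattice.
\item[(b)] Every pairwise finite torsion class of the form $\sT(M)$ is functorially finite.
\item[(c)] Every pairwise finite torsion class of the form $\lp M$ is functorially finite.
\end{itemize}
\end{theorem}

The hereditary classification is recovered in Example \ref{hereditary}. If the algebras $\Lambda_{ij}$ are $\tau$-tilting finite, then every torsion class is pairwise finite, and we can say more. This is the case when the quiver of $\Lambda$ has no loops and no multiple arrows, whatever the relations are.

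\begin{theorem}\label{semi}
Assume that each $\Lambda_{ij}$ is $\tau$-tilting finite. Then the following are equivalent.
\begin{itemize}
\item[(a)] $\ftors\Lambda$ is a lattice.
\item[(b)] $\ftors\Lambda$ is a join-semilattice.
\item[(c)] $\ftors\Lambda$ is a meet-semilattice.
\item[(d)] $\sT(M)$ is functorially finite for every $M\in\mod\Lambda$.
\item[(e)] $\lp M$ is functorially finite for every $M\in\mod\Lambda$.
\end{itemize}
If they hold, then each semibrick has at most $n$ elements, and there are only finitely many bricks of each dimension.
\end{theorem}

Two points are not settled here. First, we do not know whether (b) and (c) of Theorem \ref{semi} are equivalent without the assumption on the $\Lambda_{ij}$. Secondly, we do not prove that the conditions of Theorem \ref{semi} force $\tau$-tilting finiteness. By its last assertion they do so for every algebra satisfying Enomoto's infinite semibrick conjecture \cite[Conjecture 5.12]{E} or the second brick-Brauer--Thrall conjecture. By the theorem of Mousavand and Paquette \cite{MP}, they imply unconditionally that the $g$-vector fan contains every rational vector.

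Our tools are brick labels, stability and $\tau$-tilting reduction. From \cite{IRTT,Ri} we take the idea of locating the obstruction in the category filtered by two orthogonal bricks. Asai \cite{A3} studies the classes $\sT(M)$ and $\lp M$ through the polyhedral cones which they define, and Lemma \ref{cone} uses the same cones. The proof of Theorem \ref{semi} is inspired by the relation between shards and join-irreducible elements \cite{Re}.

Section 1 collects known results and gives a criterion for functorial finiteness. The easier implications of Theorem \ref{main} are proved in subsection 2.1. Subsection 2.2 contains the main step for the remaining one, which is completed in subsection 2.3. Theorem \ref{semi} is proved in subsection 2.4, and subsection 2.5 gives examples.

\section{Torsion classes, labels and stability}

\subsection{General results}

We abbreviate ``functorially finite'' to \emph{f.f.}, and write $|M|$ for the length of $M$. For a collection $X$ of modules, $\sT(X)$ and $\sF(X)$ are the smallest torsion and torsionfree classes containing $X$. Their objects are filtered by factor modules, respectively submodules, of members of $X$. The symbol $\vee$ always denotes the join in $\tors\Lambda$. By \cite[\S1.3]{IRTT}, $\ftors\Lambda$ is a join-semilattice (meet-semilattice) if and only if it is closed under $\vee$ (under $\cap$). A torsion class $\cT$ is f.f.\ if and only if $\cT^\perp=\Sub N$ for some $N$ \cite{S}. ``Dually'' refers to the anti-isomorphism $\cT\mapsto D(\cT^\perp)$ onto $\tors\Lambda^{\rm op}$.

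A brick $S\in\cT$ is a \emph{lower label} of $\cT$ if each nonzero map from a module in $\cT$ to $S$ is surjective with kernel in $\cT$. Dually, a brick $S\in\cT^\perp$ is an \emph{upper label} of $\cT$ if each nonzero map from $S$ to a module in $\cT^\perp$ is injective with cokernel in $\cT^\perp$. Proper submodules of a lower label lie in $\cT^\perp$, and proper factor modules of an upper label lie in $\cT$. We call a brick \emph{visible} if it is a label of some f.f.\ torsion class.

A real linear form $\theta$ on $K_0(\mod\Lambda)$ defines torsion pairs $(\oT_\theta,\cF_\theta)$ and $(\cT_\theta,\oF_\theta)$ \cite{BKT}. Here $M\in\oT_\theta$ (respectively $\cT_\theta$) if $\theta\ge0$ (respectively $\theta>0$) on all nonzero factor modules of $M$. Likewise $M\in\oF_\theta$ (respectively $\cF_\theta$) if $\theta\le0$ (respectively $\theta<0$) on all nonzero submodules. The \emph{semistable} modules form the abelian category $\cW_\theta=\oT_\theta\cap\oF_\theta$, whose simple objects are the \emph{stable} modules \cite{Ki}.

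For a f.f.\ class $\cT$, let $C(\cT)$ be the cone of forms which are $\ge0$ on the lower labels and $\le0$ on the upper labels of $\cT$. A form is \emph{rigid} if it lies in some $C(\cT)$. We say that $\theta\in C(\cT)$ \emph{cuts out} the set of labels on which it vanishes. The following facts will be used without further mention.

\begin{proposition}\label{known}
Let $\cT$ be a f.f.\ torsion class and $\theta$ a rigid form.
\begin{itemize}
\item[(a)] \cite{DIJ} Every torsion class strictly contained in $\cT$ is contained in a lower cover of $\cT$, and dually. All covers of $\cT$ are f.f.
\item[(b)] \cite{A1,BCZ,DIRRT} The lower covers of $\cT$ are the classes $\cT\cap\lp S$ with $S$ a lower label, and $S$ is an upper label of this cover. Dually, the upper covers are the $\cT\vee\sT(S)$ with $S$ an upper label. There are $n$ labels in all, and they form a basis of $K_0(\mod\Lambda)$. If $X$ and $Y$ are the sets of lower and upper labels, then $\cT=\sT(X)=\lp Y$.
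\item[(c)] \cite{A2,BST,Y} The cones $C(\cT)$ and their faces form the $g$-vector fan, and $\theta\in C(\cT)$ if and only if $\cT_\theta\subset\cT\subset\oT_\theta$. If $\theta$ cuts out a set $X$ of lower labels of $\cT$, then $\oT_\theta=\cT$, $\cT_\theta=\cT\cap\lp X$ and $\cW_\theta=\Filt X$, and dually.
\item[(d)] \cite{AIR,A2,BST,Y} The classes $\cT_\theta$ and $\oT_\theta$ are f.f.\ and depend only on the smallest cone $\sigma$ of the fan containing $\theta$. The $\theta$-stable modules are upper labels of $\cT_\theta$ and lower labels of $\oT_\theta$, and they form a basis of the annihilator of $\sigma$. If $\sigma$ is a ray and $\cT_\theta\ne0$, then $\cT_\theta=\Fac M$ for an indecomposable $\tau$-rigid module $M$ whose $g$-vector is the primitive integral vector on $\sigma$.
\item[(e)] \cite{J,DIRRT} The category $\cW_\theta$ is equivalent to the module category of a finite dimensional algebra. The map $\cU\mapsto\cU\cap\cW_\theta$ is an isomorphism $[\cT_\theta,\oT_\theta]\to\tors\cW_\theta$. It preserves the labels of covers, and it preserves and reflects functorial finiteness.
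\end{itemize}
\end{proposition}

In particular, a f.f.\ class with $n$ lower labels is $\mod\Lambda$, and these labels are simple. A f.f.\ class with $n$ upper labels is $0$.

\begin{lemma}\label{basic}
The following statements and their duals hold.
\begin{itemize}
\item[(a)] The members of a semibrick $X$ are lower labels of $\sT(X)$. If $S$ is a lower label of $\cT$ and $\cU\subset\lp S$ is a torsion class, then $S$ is a lower label of $\cT\vee\cU$.
\item[(b)] For any collection $X$, each lower label of $\sT(X)$ is a factor module of a member of $X$.
\item[(c)] If $\theta$ is rigid, there is $\eps>0$ such that $\theta(L)\ge\eps|L|$ for all $L\in\cT_\theta$, and $\theta(L)\le-\eps|L|$ for all $L\in\cF_\theta$.
\item[(d)] Let $\theta$ be rigid and $\cA\supset\cT_\theta$ a torsion class. Then the $\cA$-torsion part of each $Y\in\cW_\theta$ lies in $\cW_\theta$. If $\cA$ is f.f., then $\cA\cap\cW_\theta$ is f.f.\ in $\cW_\theta$.
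\item[(e)] If $n-1$ distinct $\theta$-stable modules are lower labels of one f.f.\ class, then $\theta$ is rigid.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\cA$ be a torsion class containing a brick $S$. Consider the $M\in\cA$ for which every nonzero map $M\to S$ is surjective with kernel in $\cA$. They are closed under factor modules and extensions, so it suffices to test generators of $\cA$.

(b) Some member of $X$ has a nonzero map to the label, and this map is surjective.

(c) The objects of $\cT_\theta$ are filtered by factor modules of one module in $\cT_\theta$. These have finitely many dimension vectors.

(d) The torsionfree factor of $Y$ lies in $\oT_\theta$ and in $\cA^\perp\subset\oF_\theta$, which gives the first claim. So $\cA$ induces a torsion pair in $\cW_\theta$. If $\cA^\perp=\Sub N$, then the $\oT_\theta$-torsion part of $N$ lies in $\cW_\theta$ and cogenerates $\cA^\perp\cap\cW_\theta$.

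(e) Assume $\theta\ne0$. The ray cutting out these labels contains $\theta$ or $-\theta$. In the second case the modules are stable for both $\theta$ and $-\theta$, hence simple. Then $\theta$ is a multiple of a coordinate form and lies in $C(0)$ or $C(\mod\Lambda)$.
\end{proof}

\subsection{Two simple modules}

\begin{lemma}\label{two}
Assume $n=2$.
\begin{itemize}
\item[(a)] $\ftors\Lambda$ is closed under $\vee$ and $\cap$.
\item[(b)] If $B$ is a visible brick, then $\sT(B)$ and $\lp B$ are f.f.
\item[(c)] Let $B$ be $\theta$-stable and not simple. If $\cT_\theta\subset\cT\subset\lp B$ for a f.f.\ class $\cT$, then $B$ is visible.
\end{itemize}
\end{lemma}

\begin{proof}
A f.f.\ class other than $0$ and $\mod\Lambda$ contains exactly one simple module, and has one lower and one upper label. This gives (b) for nonsimple $B$. For simple $B$, the two classes are covers of $0$ and $\mod\Lambda$.

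The proper f.f.\ classes containing $S_1$ have the form $\cT_{(1,-t)}$ with $t>0$, so they form a chain. The same holds for $S_2$. Two classes from different chains have join $\mod\Lambda$ and intersection $0$. This gives (a).

In (c) we may assume $\theta=(1,-t)$ with $t>0$. Then $\cT=\cT_{(1,-t')}$ with $(1,-t')$ in the interior of $C(\cT)$. This form is negative on $B$, so $t'>t$. Hence $\cT=\cT_\theta$ and $\theta$ is rigid.
\end{proof}

Now let $n$ be arbitrary. A \emph{two-vertex module} is a module in some $\cS_{ij}$. A torsion class of $\cS_{ij}$ is f.f.\ in $\cS_{ij}$ if and only if it is so in $\mod\Lambda$. The map $\cT\mapsto\cT|_{ij}$ preserves $\vee$, $\cap$ and functorial finiteness. By Lemma \ref{two}(a), pairwise finite classes are closed under $\vee$ and $\cap$.

Call $\theta$ \emph{pairwise rigid} if each restriction $\theta|_{ij}$ to $K_0(\cS_{ij})$ is rigid. In this case put
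\[\cU_\theta:=\bigvee_{i\ne j}\cT_\theta|_{ij}\subset\cT_\theta,\qquad
\cV_\theta:=\bigcap_{i\ne j}\lp(\cF_\theta\cap\cS_{ij})\supset\oT_\theta .\]
Each is defined by finitely many two-vertex modules.

\begin{lemma}\label{stable}
Let $\theta$ be pairwise rigid and $X$ a set of $\theta$-stable modules. Then $\cU_\theta\vee\sT(X)$ and $\cV_\theta\cap\lp X$ are pairwise finite, and the members of $X$ are lower labels of the former.
\end{lemma}

\begin{proof}
The restriction of $\cU_\theta\vee\sT(X)$ to $\cS_{ij}$ lies between $\cT_\theta|_{ij}$ and $\oT_\theta|_{ij}$. If $\theta|_{ij}\ne0$, these two f.f.\ classes are equal or form a cover. If $\theta|_{ij}=0$, no proper nonzero factor module of a member of $X$ lies in $\cS_{ij}$, so the restriction is generated by simple modules. In both cases it is f.f. The second class is treated dually, and the last claim follows from Lemma \ref{basic}(a).
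\end{proof}

\subsection{A criterion for functorial finiteness}

\begin{lemma}\label{cone}
Let $\cU=\sT(X)\subset\cV=\lp Y$, where $X$ and $Y$ are finite sets of modules. Assume that
\[K:=\{\theta\mid\theta\ge0\text{ on }\cU,\ \theta\le0\text{ on }\cV^\perp\}\]
contains no line. Then $K$ is generated by finitely many extremal forms $\eta$, and the following hold.
\begin{itemize}
\item[(a)] For each $\eta$, at least $n-1$ distinct $\eta$-stable modules occur as composition factors in $\cW_\eta$ of semistable factor modules of members of $X$ or semistable submodules of members of $Y$.
\item[(b)] Suppose that all these $\eta$ are rigid. If $\cV$ is f.f.\ and $\ftors\Lambda$ is closed under $\cap$, then $\cU$ is f.f. If $\cU$ is f.f.\ and $\ftors\Lambda$ is closed under $\vee$, then $\cV$ is f.f.
\end{itemize}
If $\cU|_{ij}=\cV|_{ij}$ is f.f.\ for all $i\ne j$, then $K$ contains no line and consists of pairwise rigid forms.
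\end{lemma}

\begin{proof}
The cone $K$ is defined by finitely many inequalities, given by factor modules of members of $X$ and submodules of members of $Y$. Those among these modules on which $\eta$ vanishes are $\eta$-semistable, and they span the kernel of $\eta$. This proves (a).

For (b), the class $\cV_1:=\cV\cap\bigcap_\eta\oT_\eta$ is f.f.\ and contains $\cU$, and every form in $K$ is $\ge0$ on it. Suppose $\cV_1\ne\cU$. Then a lower cover $\cV_1\cap\lp S$ contains $\cU$. An interior point of its cone lies in $K$ and is negative on $S\in\cV_1$, a contradiction. The second statement is dual.

Under the last hypothesis, $\theta|_{ij}\in C(\cU|_{ij})$ for all $\theta\in K$.
\end{proof}

\section{The lattice property}

For $n\le2$ all conditions in Theorems \ref{main} and \ref{semi} hold, by Lemma \ref{two}(a).

\subsection{Sufficient conditions}

Assume Theorem \ref{main}(b). The join of two f.f.\ classes is pairwise finite and generated by one module, so it is f.f. Now let $\cV=\lp M$ be pairwise finite. Apply Lemma \ref{cone} to $\cV$ and the f.f.\ class $\cU=\bigvee\cV|_{ij}$. Each extremal form $\eta$ is pairwise rigid and has a set $X$ of $n-1$ stable modules. By Lemma \ref{stable} and (b), the class $\cU_\eta\vee\sT(X)$ is f.f. So $\eta$ is rigid by Lemma \ref{basic}(e), and $\cV$ is f.f.

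Thus (b) implies (c) and closure under $\vee$. Dually (c) implies (b) and closure under $\cap$. Hence each of them implies (a).

\subsection{A configuration of bricks}

In this subsection and the next we assume that $\ftors\Lambda$ is a lattice.

\begin{lemma}\label{glue}
Let $X\sqcup\{P\}$ be a semibrick with $P$ visible. Let $\cA\subset\lp P$ be a f.f.\ class having the members of $X$ as lower labels, and let $\cG$ be a f.f.\ class with $P\in\cG\subset\lp X$. Then some f.f.\ class has all members of $X\cup\{P\}$ as lower labels.
\end{lemma}

\begin{proof}
Let $P$ be an upper label of the f.f.\ class $\cT$. By the dual of Lemma \ref{basic}(a) it is an upper label of $\cT\cap\cG$. So it is a lower label of the cover $\cT':=(\cT\cap\cG)\vee\sT(P)\subset\cG$. By Lemma \ref{basic}(a), $\cT'\vee\cA$ has the required labels.
\end{proof}

Suppose that a f.f.\ class in $\cS_{12}$ has a nonsimple lower label $I$ and a nonsimple upper label $I'$. We then call $(I,I')$ a \emph{consecutive pair}. The class is $\sT(I)$, and its torsionfree class in $\cS_{12}$ is $\sF(I')$. Its upper cover is $\sT(I')$, and its lower cover has torsionfree class $\sF(I)$ in $\cS_{12}$. Hence
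\begin{equation}\label{consec}
I\in\sT(I'),\qquad I'\in\sF(I).
\end{equation}

\begin{lemma}\label{ext}
For a consecutive pair $(I,I')$ there is a constant $c$ such that $\dim\Hom(S_1\oplus S_2,P)\le c\dim\Ext^1_\Lambda(I,P)$ for all $P\in\mod\Lambda$ with $\Hom(I',P)=0$.
\end{lemma}

\begin{proof}
Put $N=\dim\Ext^1(I,P)$, and let $\theta$ be the integral form on $K_0(\cS_{12})$ with $\theta(I)=1$ and $\theta(I')=-1$. We show by induction on $|\theta(L)|$ that
\[\dim\Hom(L,P)\le-\theta(L)N\ \ (L\in\sF(I')),\qquad \dim\Ext^1(L,P)\le\theta(L)N\ \ (L\in\sT(I)).\]
By subadditivity we may assume that $L$ is a nonzero submodule of $I'$ or a nonzero factor module $I/L'$. In the first case $\Hom(L,P)$ embeds in $\Ext^1(I'/L,P)$, where $I'/L\in\sT(I)$ and $\theta(I'/L)=-\theta(L)-1$. In the second case $\dim\Ext^1(L,P)\le N+\dim\Hom(L',P)$, where $L'\in\sF(I')$ and $-\theta(L')=\theta(L)-1$. The inequalities follow. One of $S_1,S_2$ lies in $\sF(I')$. The other lies in $\sT(I')$ and has no nonzero map to $P$.
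\end{proof}

The next proposition is the main step. If $B$ is not visible, we obtain an infinite sequence of bricks $P_m$ with $\Ext^1(I,P_m)$ large. Meets and joins then produce a f.f.\ class whose cone meets the imaginary region of the Kronecker subcategory built from $I$ and some $P_m$, which is impossible.

\begin{proposition}\label{key}
Let $(I,I')$ be a consecutive pair. Let $X_0$ be a set of $n-3$ bricks such that $\sT(X_0)$ and $\lp X_0$ are f.f., and put $X:=X_0\sqcup\{I\}$ and $X':=X_0\sqcup\{I'\}$. Let $B$ be a brick such that
\begin{itemize}
\item[(i)] $X\sqcup\{B\}$ and $X'\sqcup\{B\}$ are semibricks;
\item[(ii)] some f.f.\ class $\cU\subset\lp(X\cup\{B\})$ contains all proper factor modules of $B$;
\item[(iii)] $\Hom(S_1\oplus S_2,B)\ne0$.
\end{itemize}
Then $B$ is visible.
\end{proposition}

\begin{proof}
Assume that $B$ is not visible. The letters $c$ and $\eps$ denote positive constants which depend only on the given data and on $\omega,\zeta_1$ below. They may change from line to line. Since $I$ and $I'$ are not simple, a f.f.\ class having one of them as a lower label has at most $n-1$ lower labels.

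\smallskip\noindent(Step 1) \emph{The bricks $P_m$.}
The class $\cV^+:=\cU\vee\sT(X)\vee\cS_{12}$ is f.f., and it contains $B$ by (ii) and (iii). Put $\cZ_0:=\cV^+\cap\lp X$. Suppose that $\cZ_{m-1}$ is a f.f.\ class with $\cU\cup\{B\}\subset\cZ_{m-1}\subset\cZ_0$.

By \eqref{consec} we have $\cZ_{m-1}\subset\lp X'$. So the members of $X'$ are lower labels of the f.f.\ class $\cV'_m:=\cZ_{m-1}\vee\sT(X')$. This class contains $B\notin\sT(X')$, so it has exactly one further lower label $P_m$. We have $P_m\in\cZ_{m-1}$ by Lemma \ref{basic}(b), and $\Hom(P_m,B)\ne0$ because $B\in\sT(X'\cup\{P_m\})$. In particular $P_m\notin\cU$. Also $P_m\not\cong B$, as $P_m$ is visible. Nonzero maps from $\cV'_m$ to $P_m$ are surjective, so (ii) gives $\Hom(\cU,P_m)=0=\Hom(B,P_m)$.

By \eqref{consec}, $X\cup\{P_m\}$ is a semibrick. Lemma \ref{glue}, with $\cA=\sT(X)$ and $\cG=\lp X$, gives a f.f.\ class with these $n-1$ lower labels. This class must be
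\[\cV_m:=\sT(X\cup\{P_m\}).\]
The class $\cV_m\vee\cU$ has the same lower labels, so $\cU\subset\cV_m$. Then $B\in\cV_m$, since the cokernel of a nonzero map $P_m\to B$ lies in $\cU$. Thus $\cZ_m:=\cV_m\cap\lp(X\cup\{P_m\})$ satisfies the conditions imposed on $\cZ_{m-1}$, and the construction continues.

Put $\cV_m^-:=\cZ_m\vee\sT(X)\subset\lp P_m$. Then $\cV_1\supset\cV_1^-\supset\cV_2\supset\cV_2^-\supset\cdots$. Consequently $P_m$ lies in $\cV_l^\perp$ and in $(\cV'_l)^\perp$ for $l>m$.

\smallskip\noindent(Step 2) \emph{Numerical estimates.}
Let $\zeta_m\in C(\cV_m)$ cut out $X\cup\{P_m\}$, let $\eta_m\in C(\cV'_m)$ cut out $X'\cup\{P_m\}$, and let $\omega\in C(\sT(X))$ be a rational form cutting out $X$. Then $\cT_{\zeta_m}=\cZ_m$ and $\cF_\omega=X^\perp$. We have $I'\in\cV_m^\perp$ and $I\in\cT_{\eta_m}$, so we may normalize by
\[\zeta_m(I')=\omega(I')=-1,\qquad\eta_m(I)=1.\]
The rational form $e:=\zeta_1-\omega$ is positive on the nonzero modules in $\cV_1\cap X^\perp$, in particular on $B$ and all $P_m$. It spans the space of forms vanishing on $X\cup\{I'\}$. So
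\[\zeta_m=\omega+y_me,\qquad \eta_m=\eta_1+z_me,\qquad y_m=-\omega(P_m)/e(P_m)>0,\qquad y_1=1.\]
Both $\zeta_{m+1}$ and $\eta_{m+1}$ are negative on $P_m$, so $y_m$ and $z_m$ are strictly decreasing. The $z_m$ are bounded, because $\eta_m(B)\ge0$. Hence $\zeta_m$ and $\eta_m$ converge. Put $y_\infty=\lim y_m$, $\zeta_\infty=\lim\zeta_m$, $\delta_m=y_m-y_\infty$ and $\ell_m=|P_m|$. Since the $y_m$ are distinct, $\ell_m\to\infty$.

By Proposition \ref{known}(d), $\cZ_m=\Fac M$, where the $g$-vector of $M$ is the primitive vector vanishing on $X\cup\{P_m\}$. By Cramer's rule its entries are at most $c\ell_m$ in absolute value. The two terms of a minimal projective presentation of $M$ have no common summand \cite[Proposition 2.5]{AIR}, so $|M|\le c\ell_m$. By Lemma \ref{basic}(b), $P_{m+1}$ is a factor module of $M$. Moreover $y_m$ is a fraction with denominator at most $c\ell_m$. Thus, for some $c_0\ge1$,
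\begin{equation}\label{growth}
\ell_{m+1}\le c_0\ell_m,\qquad \delta_m\ge y_m-y_{m+1}\ge\eps\ell_m^{-2}.
\end{equation}

Write $\cV^+=\Fac M^+$. The module $M^+$ is filtered by $S_1$, $S_2$ and modules in $\cU$ or $\sT(X)$, and the latter have no nonzero map to $P_m$. Since $P_m\in\Fac M^+$, we get $\ell_m\le c\dim\Hom(M^+,P_m)\le c\dim\Hom(S_1\oplus S_2,P_m)$. By Lemma \ref{ext} there is $\eps_0>0$ with
\begin{equation}\label{large}
N_m:=\dim\Ext^1(I,P_m)\ge\eps_0\ell_m .
\end{equation}

\smallskip\noindent(Step 3) \emph{The bricks $\wP_m$.}
Put $\cW_m:=\cW_{\zeta_m}=\Filt(X\cup\{P_m\})$. The class $\cV_m^-$ has the members of $X$ as lower labels and contains $B$. So it has $n-1$ lower labels and a unique upper label $\wP_m$, and $(\cV_m^-)^\perp=\sF(\wP_m)$. Its upper cover lies in $\cV_m$, so $\wP_m\in\cW_m$.

There is a nonzero map $P_m\to\wP_m$, which is injective because $P_m$ is simple in $\cW_m$. Its cokernel lies in $\cV_m^-\cap\cW_m=\Filt X$. As $\wP_m\in X^\perp$, every nonzero subobject of $\wP_m$ in $\cW_m$ contains $P_m$. Lemma \ref{basic}(c) and $\omega(\wP_m)=\omega(P_m)$ give $|\wP_m|\le c\ell_m$.

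The middle term of a nonsplit sequence $0\to\wP_m\to E\to I\to0$ would lie in $(\cV_m^-)^\perp$, contrary to the definition of an upper label. So $\Ext^1(I,\wP_m)=0$, and $\Hom(I,\wP_m/P_m)$ maps onto $\Ext^1(I,P_m)$. Hence $I$ occurs at least $N_m$ times as a composition factor of $\wP_m$ in $\cW_m$. For all large $a$ and all $l>a$, it follows that
\begin{equation}\label{positive}
\eta_l(\wP_a)\ge N_a-(z_a-z_l)e(P_a)\ge\eps_0\ell_a/2 .
\end{equation}

\smallskip\noindent(Step 4) \emph{A rigid form close to $\zeta_\infty$.}
Let $a$ be large and $l>a$. The class $\cT_{\eta_l}$ contains $I$, so its upper labels are exactly the members of $X'\cup\{P_l\}$. Consider the f.f.\ class
\[\cG:=\cT_{\eta_l}\cap\cV_a^-=\lp(X'\cup\{P_l,\wP_a\}).\]
It contains $I$. Since $X_0\cup\{P_l\}\subset\cV_a^-$, the members of $X_0\cup\{P_l\}$ are upper labels of $\cG$. By \eqref{positive}, $\wP_a\notin\cT_{\eta_l}^\perp$, so $\cG\ne\cT_{\eta_l}$. Hence $\cG$ has an upper label $R\notin\cT_{\eta_l}^\perp$. By the dual of Lemma \ref{basic}(b), $R$ is a submodule of $\wP_a$.

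Let $\xi\in C(\cG)$ cut out $X_0\cup\{P_l,R\}$, and put $\cT:=\oT_\xi$. This f.f.\ class contains $I$, and has the members of $X_0\cup\{P_l,R\}$ as lower labels. The forms $\zeta_l,\eta_l$ are a basis of the annihilator of $X_0\cup\{P_l\}$, and $\xi(I)\ge0\ge\xi(I')$. So after rescaling
\[\xi=(1-t)\zeta_l+t\eta_l,\qquad t=\xi(I)\in[0,1].\]
We have $\xi(\wP_a)\le0$ and $\zeta_l(\wP_a)=\zeta_l(P_a)\ge-\delta_ae(P_a)$. With \eqref{positive} this gives
\begin{equation}\label{tsmall}
t\le c\delta_a .
\end{equation}

\smallskip\noindent(Step 5) \emph{Choice of indices.}
Fix $\kappa>1$, to be specified in Step 7, and put $D=\kappa c_0$. Let $a_j$ be the first index with $\ell_{a_j}\ge D^j$. For large $j$, \eqref{growth} gives $\ell_{a_j}\le c_0D^j$. Hence $\ell_{a_{j+1}}\ge\kappa\ell_{a_j}$ and $\delta_{a_j}\ge\eps D^{-2j}$. So $\delta_{a_{j+1}}\ge D^{-3}\delta_{a_j}$ for infinitely many $j$. We obtain a sequence of triples $a<b<l$ with $a\to\infty$ and
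\begin{equation}\label{triples}
\ell_b\ge\kappa\ell_a,\qquad\delta_a\le D^3\delta_b,\qquad y_b-y_l\ge\delta_b/2 .
\end{equation}
For each triple take $R,\xi,t,\cT$ from Step 4, and a nonsplit sequence $0\to P_b\to Y_1\to I\to0$.

\smallskip\noindent(Step 6) \emph{We have $Y_1\in\cT^\perp$ for almost all triples.}
By \eqref{tsmall} we may assume $t\le1/2$. Suppose that $0\ne L\subset Y_1$ with $L\in\cT$, and put $L_0=L\cap P_b$. On a proper nonzero submodule of $I$ we have $\zeta_l<0$ and $\eta_l\le0$, hence $\xi<0$. Since $\xi(L)\ge0$ and the sequence does not split, $L_0\ne0$ and $\xi(L_0)\ge-t$. As $P_b\in(\cV'_l)^\perp$, we have $\eta_l(L_0)\le0$. Therefore $\zeta_l(L_0)\ge-2t$.

On the other hand, $\zeta_l=(y_l/y_b)\zeta_b+(1-y_l/y_b)\omega$ and $\zeta_b(L_0)\le0$. By Lemma \ref{basic}(c), \eqref{tsmall} and \eqref{triples},
\[\eps\delta_b|L_0|\le-\zeta_l(L_0)\le2t\le cD^3\delta_b .\]
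So $|L_0|$ is bounded, and $\zeta_l(L_0)\to0$ along the triples for which $L$ exists. If there are infinitely many of them, one dimension vector of $L_0$ occurs infinitely often, and $\zeta_\infty$ vanishes on it. But $\zeta_\infty=(y_\infty/y_b)\zeta_b+(1-y_\infty/y_b)\omega$ is negative on $L_0$. This proves the claim.

\smallskip\noindent(Step 7) \emph{The contradiction.}
Fix a triple with $Y_1\in\cT^\perp$. The class $\cA:=\cT\vee\cZ_b$ is f.f., has the members of $X_0$ as lower labels, and satisfies $I\in\cA$ and $Y_1\in\cA^\perp$. Let $\theta\in C(\cA)$ cut out $X_0$. Then
\begin{equation}\label{first}
\theta(I)\ge0,\qquad\theta(P_b)+\theta(I)<0 .
\end{equation}

Since $R\in(\cV_a^-)^\perp\subset\sF(\wP_b)$, there is a nonzero map $R\to\wP_b$. Let $Y$ be the smallest subobject of $\wP_b$ in $\cW_b$ containing its image, and let $R'$ be the image of $R$ in $Y/P_b\in\Filt X$. By minimality, $(Y/P_b)/R'$ lies in $\sT(X)\cap\lp X=\cT_\omega$. Its $\omega$-value is $-\omega(R')$. By Lemma \ref{basic}(c) and $|R|\le|\wP_a|$, we get $|Y/P_b|\le c_1\ell_a$, with $c_1$ independent of $\kappa$.

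The $\cA$-torsion part of $Y$ is nonzero, and it lies in $\cW_b$ by Lemma \ref{basic}(d). So it contains $P_b$, and
\[\theta(P_b)+s\,\theta(I)\ge0\quad\text{for some integer }0\le s\le c_1\ell_a .\]
With \eqref{first} this shows $\theta(I)>0$ and $1<-\theta(P_b)/\theta(I)\le s$. Perturb $\theta$ to a rational form $\theta'$ in the interior of $C(\cA)$ such that $-\theta'(P_b)/\theta'(I)=u/v$ lies in $(1,s+1)$, with $u,v$ coprime positive integers.

We take $\kappa\ge(c_1+2)/\eps_0$. Then $N_b\ge s+2>u/v+v/u$ by \eqref{large} and \eqref{triples}. So $(u,v)$ is an imaginary Schur root of the Kronecker quiver with $N_b$ arrows, and this quiver has a stable representation of dimension vector $(u,v)$ \cite{Ka,Ki}. Its path algebra is a factor of the basic algebra of $\cW_b$, with simple modules $I$ and $P_b$. We thus obtain a nonzero $Y'\in\cW_b$ with $\theta'(Y')=0$ and $\theta'\le0$ on all its subobjects in $\cW_b$. The $\cA$-torsion part of $Y'$ is such a subobject, and $\cA=\cT_{\theta'}$, so this part is zero. Hence $Y'\in\cA^\perp=\cF_{\theta'}$, which contradicts $\theta'(Y')=0$.
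\end{proof}

\subsection{Proof of Theorem \ref{main}}

It remains to show (a)$\Rightarrow$(b). We prove the following statement by induction on $\ell$, simultaneously for all algebras $\Lambda$ such that $\ftors\Lambda$ is a lattice.
\begin{itemize}
\item[$(*_\ell)$] If $\cU$ is f.f., $|M|\le\ell$ and $\cU\vee\sT(M)$ is pairwise finite, then $\cU\vee\sT(M)$ is f.f.
\end{itemize}
The case $\ell=0$ is trivial. Assume $(*_{\ell-1})$. Call a module \emph{small} if it is a two-vertex module or has length less than $\ell$. Then:
\begin{equation}\label{small}
\text{for a finite set $X$ of small modules, $\sT(X)$ and $\lp X$ are f.f.\ when pairwise finite.}
\end{equation}
Indeed, suppose that $\cT=\sT(X)$ is pairwise finite, and put $\cU=\bigvee\cT|_{ij}$. For $M\in X$ the class $\cU\vee\sT(M)$ has the same restrictions as $\cT$, so it is f.f. The join of these classes is $\cT$. The statement for $\lp X$ is dual.

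Fix a module $B$ of length $\ell$ which is not a two-vertex module. Let $\cT$ be a pairwise finite class containing all proper factor modules of $B$. Let $\sU(\cT)$ be the torsion class generated by these factor modules and all $\cT|_{ij}$, and put $\sV(\cT):=\bigcap\lp(\cT^\perp\cap\cS_{ij})$. Then $\sU(\cT)\subset\cT\subset\sV(\cT)$, and the three classes have the same restrictions. The class $\sV(\cT)$ is f.f., and it contains $B$.

\begin{lemma}\label{frame}
The class $\sU(\cT)$ is f.f.\ and generated by finitely many small modules. If $\sU(\cT)\subset\lp B$, then $B$ is stable for a form $\theta$ such that each $\theta|_{ij}$ lies in the interior of $C(\cT|_{ij})$.
\end{lemma}

\begin{proof}
Choose one proper factor module of $B$ for each dimension vector which occurs. Together with the $\cT|_{ij}$, they generate a class which is f.f.\ by \eqref{small}. Write it as $\cT_{\theta_1}$, with $\theta_1$ in the interior of its cone. Then $\theta_1$ is positive on all nonzero proper factor modules of $B$, so this class is $\sU(\cT)$.

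Let $\theta_2$ be an interior point of $C(\sV(\cT))$. If $\sU(\cT)\subset\lp B$, then $\theta_1(B)<0<\theta_2(B)$. Take for $\theta$ the point of the segment $[\theta_1,\theta_2]$ which vanishes on $B$.
\end{proof}

\begin{lemma}\label{sum}
Let $\eta,\eta'$ be pairwise rigid forms, for each of which $B$ is semistable but not stable. If $B$ is $(\eta+\eta')$-stable, then $B$ is visible.
\end{lemma}

\begin{proof}
Let $X$ and $X'$ be the sets of composition factors of $B$ in $\cW_\eta$ and $\cW_{\eta'}$. They consist of small modules. By Lemma \ref{stable} and \eqref{small}, the members of $X$ are lower labels of a f.f.\ class. So $\cW:=\Filt X$ equals $\cW_\zeta$ for a rigid $\zeta$, and $\ftors\cW$ is a lattice by Proposition \ref{known}(e).

As an object of $\cW$, the module $B$ is $\eta'$-stable and not simple. Its length in $\cW$ is less than $\ell$. Otherwise $\eta$ would vanish on all submodules of $B$, and $B$ would be $\eta'$-stable in $\mod\Lambda$.

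By Lemma \ref{stable} and \eqref{small}, the class $\cA:=(\cV_{\eta'}\cap\lp X')\vee\cT_\zeta$ is f.f. It satisfies $\cT_{\eta'}\subset\cA\subset\lp B$. By Lemma \ref{basic}(d), $\cA\cap\cW$ is f.f.\ in $\cW$. It contains the torsion class $\cT_{\eta'}^{\cW}$ defined by $\eta'$ in $\cW$. Indeed, the $\cA$-torsionfree factor of an object of $\cT^{\cW}_{\eta'}$ lies in $\cW\cap\oF_{\eta'}$, and so is zero.

If $B$ is a two-vertex object of $\cW$, then it is visible in $\cW$ by Lemma \ref{two}(c),(b). Otherwise, note that $\cA\cap\cW$ contains all proper factors of $B$ in $\cW$. So adjoining $B$ to $\cA\cap\cW$ does not change its restrictions. The resulting class is f.f.\ in $\cW$ by $(*_{\ell-1})$, and has $B$ as a lower label. In both cases $B$ is visible in $\cW$, hence in $\mod\Lambda$.
\end{proof}

\begin{proposition}\label{visible}
If $B$ is stable for a pairwise rigid form, then $B$ is visible.
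\end{proposition}

\begin{proof}
Let $\Omega$ be the set of pairwise rigid forms for which $B$ is stable. Suppose that $B$ is not visible.

\smallskip\noindent(Case 1) \emph{$\lp B$ is not pairwise finite.}
Say $(\lp B)|_{12}$ is not f.f. Then $\Hom(S_1\oplus S_2,B)\ne0$. Choose $\theta_0\in\Omega$ and put $\cU_0=\sU(\cT_{\theta_0})\subset\lp B$. By Proposition \ref{known}(a) there is a chain of covers $\cU_0|_{12}\subset\cE_1\subset\cE_2\subset\cE_3$ inside $(\lp B)|_{12}$. The classes $\cE_1,\cE_2,\cE_3$ contain the same unique simple module, say $S_1$. So the labels $I,I'$ of the last two covers form a consecutive pair.

The f.f.\ classes $\cU_0\vee\cE_1$ and $\cU_0\vee\cE_2$ lie in $\lp B$. They restrict to $\cE_1$ and $\cE_2$ on $\cS_{12}$, and have equal restrictions to every other $\cS_{ij}$. Lemma \ref{frame} gives a form for each of them. The segment between these two forms contains a point of $\Omega$ for which $I$ is stable.

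Among all $\theta\in\Omega$ for which $I$ is stable, choose one for which the set $X$ of $\theta$-stable two-vertex modules is as large as possible. The members of $X$ are lower labels of the f.f.\ class $\cU_\theta\vee\sT(X)$, so they are linearly independent. Let $\sigma_{ij}$ be the smallest cone of the fan of $\Lambda_{ij}$ containing $\theta|_{ij}$, and put
\[E:=\{\theta'\mid B\in\cW_{\theta'}\text{ and }\theta'|_{ij}\in\sigma_{ij}\text{ for all }i\ne j\}.\]
This polyhedral cone contains no line, spans the annihilator of $X\cup\{B\}$, and has $\theta$ in its relative interior.

We claim that $B$ is not stable for any $\theta'$ in the relative boundary of $E$. Otherwise some $\theta'|_{ij}$ lies in a proper face of $\sigma_{ij}$, so $\theta'$ has more stable two-vertex modules than $\theta$. Also $\theta'|_{12}\ne0$, since $B$ has a nonzero proper submodule in $\cS_{12}$. So $I$ is $\theta'$-stable, which contradicts the choice of $\theta$.

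If $\dim E\ge2$, then $\theta$ is a sum of two boundary points of $E$, contrary to Lemma \ref{sum}. So $X\cup\{B\}$ spans a hyperplane. If $X$ had $n-1$ elements, then $\theta$ would be rigid by Lemma \ref{basic}(e), and $B$ would be visible. Hence $X_0:=X\setminus\{I\}$ has $n-3$ elements.

We check the hypotheses of Proposition \ref{key}. The classes $\sT(X_0)$ and $\lp X_0$ are f.f.\ by Lemma \ref{two}(b). The set $X\cup\{B\}$ consists of $\theta$-stable modules, so it is a semibrick. By \eqref{consec} there is no nonzero map from $B$ or a member of $X_0$ to $I'$. Also $I'\in\cE_3\subset\lp B$. No member of $X_0$ lies in $\cS_{12}$. So the image of a map from $I'$ to such a member lies in $\cE_3$ and has at most one type of composition factor, which must be $S_1$. Since $\theta(S_1)>0$, this image is zero. This proves (i). Condition (ii) holds with $\cU=\sU(\cT_\theta)$, and (iii) was noted above. Hence $B$ is visible, a contradiction.

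\smallskip\noindent(Case 2) \emph{$\sT(B)$ is not pairwise finite.} This is dual to Case 1.

\smallskip\noindent(Case 3) \emph{Both classes are pairwise finite.}
Both $\sU(\sT(B))$ and $\sU(\lp B)$ lie in $\lp B$. Lemma \ref{frame} gives $\alpha,\beta\in\Omega$ whose restrictions are interior to the cones of $\sT(B)|_{ij}$ and $(\lp B)|_{ij}$ respectively. Since $B$ has at least three distinct composition factors, we can perturb $\alpha$ so that $\alpha(Q)/\beta(Q)$ is not constant on the nonzero proper factor modules $Q$ of $B$. Let
\[s=\min_Q\frac{\alpha(Q)}{\beta(Q)},\qquad s'=\min_Q\frac{\beta(Q)}{\alpha(Q)},\qquad\eta=\alpha-s\beta,\qquad\eta'=\beta-s'\alpha .\]
Then $s,s'>0$ and $ss'<1$. The module $B$ is semistable but not stable for $\eta$ and for $\eta'$.

We show that $\eta|_{ij}\in C(\sT(B)|_{ij})$. Clearly $\eta\ge0$ on $\sT(B)$. Let $S$ be an upper label of $\sT(B)|_{ij}$ in $\cS_{ij}$. If $S\in\lp B$, then $\alpha(S)<0<\beta(S)$, so $\eta(S)<0$. Otherwise there is a nonzero map $S\to B$. Its image is a proper submodule of the brick $B$, so it lies in $B^\perp\cap\cS_{ij}$. Hence the map is injective and $\eta(S)\le0$.

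Thus $\eta$ is pairwise rigid, and dually so is $\eta'$. Since $\eta+s\eta'=(1-ss')\alpha$, Lemma \ref{sum} gives a contradiction.
\end{proof}

We can now prove $(*_\ell)$. Let $\cT=\cU\vee\sT(B)$ be pairwise finite, with $\cU$ f.f.\ and $|B|=\ell$. If $B$ is a two-vertex module, then $\cT=\cU\vee\bigvee\cT|_{ij}$ is f.f. So assume that it is not. It suffices to show that $\cT_1:=\sU(\cT)\vee\sT(B)$ is f.f., because $\cT=\cU\vee\cT_1$. This is clear if $B\in\sU(\cT)$. Otherwise $\sU(\cT)\subset\lp B$, since $\sU(\cT)$ contains all proper factor modules of $B$. Then $B$ is a visible brick by Lemma \ref{frame} and Proposition \ref{visible}.

Apply Lemma \ref{cone} to $\cT_1\subset\sV(\cT)$. An extremal form $\eta$ is pairwise rigid and has $n-1$ stable modules, each of which is small or equal to $B$. Let $X$ consist of the small ones. The classes $\cA=\cU_\eta\vee\sT(X)$ and $\cG=\cV_\eta\cap\lp X$ are f.f.\ by Lemma \ref{stable} and \eqref{small}. If $B$ is not among the $n-1$ modules, they are all lower labels of $\cA$. If it is, they are all lower labels of a f.f.\ class by Lemma \ref{glue}. So $\eta$ is rigid by Lemma \ref{basic}(e), and $\cT_1$ is f.f.\ by Lemma \ref{cone}(b). This proves $(*_\ell)$, and Theorem \ref{main} follows. \qed

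\subsection{Proof of Theorem \ref{semi}}

Conditions (a), (d) and (e) are equivalent by Theorem \ref{main}, and (a) implies (b) and (c). By duality it suffices to prove (b)$\Rightarrow$(d).

Assume (b), and let $B$ be a module of minimal length such that $\sT(B)$ is not f.f. Then every finite set of shorter modules generates a f.f.\ class. As in Lemma \ref{frame}, so do the proper factor modules of $B$. That class does not contain $B$, so $B$ is a brick. Passing to a Serre subcategory, we may assume that $B$ is sincere. Then $n\ge3$, since the $\Lambda_{ij}$ are $\tau$-tilting finite.

\smallskip\noindent(Step 1) \emph{$\lp B$ is f.f.}
Apply Lemma \ref{cone} to $0\subset\lp B$. The cone contains no line because $B$ is sincere. For an extremal form $\eta$, the $n-1\ge2$ stable modules in Lemma \ref{cone}(a) are shorter than $B$, since $B$ would be the only one if it were $\eta$-stable. They generate a f.f.\ class, so $\eta$ is rigid. Hence $\lp B$ is f.f.\ and $B$ is visible. The cone $\Theta=\{\theta\mid B\in\cW_\theta\}$ therefore has dimension $n-1$, and $B$ is stable exactly on its relative interior.

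\smallskip\noindent(Step 2) \emph{A minimal class.}
Call a f.f.\ class \emph{peripheral} if it has $B$ as a lower label and its cone has an $(n-2)$-dimensional face in the boundary of $\Theta$. Let $\zeta$ be a rigid boundary point of $\Theta$ with exactly two stable modules. By Lemma \ref{basic}(d), $\lp B\cap\cW_\zeta$ is f.f.\ in $\cW_\zeta$. By Lemma \ref{two}(b) and Proposition \ref{known}(e), the class $\cT_\zeta\vee\sT(B)$ is f.f., and it is peripheral.

Let $F$ be a facet of $\Theta$. The set $X_F$ of stable composition factors of $B$ is the same at all relative interior points of $F$, and it spans the annihilator of $F$. It is the set of lower labels of the f.f.\ class $\sT(X_F)$, so it has two elements. Let $\zeta_F\in C(\sT(X_F))$ cut out $X_F$. We get a peripheral class $\cY_F:=\cT_{\zeta_F}\vee\sT(B)$.

Now let $\cY$ be any peripheral class, with an $(n-2)$-dimensional face in $F$. For $\zeta$ in the relative interior of this face,
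\[\cT_{\zeta_F}=\sT(X_F)\cap\lp X_F\subset\oT_\zeta\cap\lp X_F=\cT_\zeta\subset\cY .\]
So $\cY\supset\cY_F$. As $\Theta$ has finitely many facets, there is a minimal peripheral class $\cY$. Since $\cY\ne\sT(B)$, it has a second lower label $S$.

\smallskip\noindent(Step 3) \emph{Reduction to three simple modules.}
The cone $C(\cY)$ has an $(n-2)$-dimensional face in the boundary of $\Theta$, and a different one cutting out $\{B,S\}$. Let $\theta$ lie in the relative interior of their intersection. Then $\cW:=\cW_\theta$ has three simple objects and contains $B$ and $S$. We work in $\cW$.

The forms for which $B$ is semistable in $\cW$ form a two-dimensional cone with two boundary rays $\eta_1,\eta_2$. Say $\eta_1$ is a ray of the cone of $\cY_1:=\cY\cap\cW$. The $\eta_2$-stable composition factors of $B$ span the kernel of $\eta_2$. They are shorter than $B$, so together with $\cT_\theta$ they generate a f.f.\ class. Hence $\eta_2$ is rigid in $\cW$. As in Step 2, there is a f.f.\ class $\cY_2$ in $\cW$ with lower label $B$ whose cone contains $\eta_2$.

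The face of $C(\cY_i)$ on which $B$ vanishes has two rays, $\eta_i$ and some $\rho_i$. If $\cY_i$ has a second lower label, then $B$ is $\rho_i$-stable and $\cY_i=\oT_{\rho_i}$. If $\cY_i\cap\lp B$ has a second upper label, then $\cY_i\cap\lp B=\cT_{\rho_i}$. These cannot both happen, because $\cW_{\rho_i}$ has two simple objects.

For $i=1$ the first happens, so $\cY_1\cap\lp B$ is the whole class $\lp B$ of $\cW$. Also $\rho_1\ne\eta_2$, so $\cY_2\ne\cY_1$ and hence $\cY_2\cap\lp B\ne\lp B$. Thus the second happens for $i=2$, and $\cY_2$ is generated in $\cW$ by $B$ alone. The corresponding class $\cT_\theta\vee\sT(B)$ in $\mod\Lambda$ is peripheral, by the face corresponding to $\eta_2$. It is contained in $\cY$ and does not contain $S$. This contradicts the minimality of $\cY$, and proves (d).

\smallskip
Finally assume (d). A finite semibrick is the set of lower labels of a f.f.\ class, so it has at most $n$ elements. For a brick $B$ write $\sT(B)=\cT_\theta$. If the factor modules of a brick $B'$ have the same set of dimension vectors as those of $B$, then $B'\in\cT_\theta=\sT(B)$. By symmetry $\sT(B)=\sT(B')$, so $B\cong B'$. In each dimension there are only finitely many such sets. \qed

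\subsection{Examples}

\begin{example}\label{radical}
Let $\Lambda$ be the radical square zero algebra of $1\rightrightarrows2\rightrightarrows\cdots\rightrightarrows n$. Every indecomposable module is a two-vertex module. So a torsion class with $\cT|_{ij}=\Fac M_{ij}$ equals $\Fac(\bigoplus M_{ij})$. Hence $\ftors\Lambda$ is a lattice for every $n$, although $\Lambda$ is connected and $\tau$-tilting infinite for $n\ge2$.
\end{example}

\begin{example}\label{hereditary}
Let $\Lambda=kQ$ with $Q$ connected and acyclic. Condition (b) of Theorem \ref{main} is clear if $Q$ is Dynkin or $n\le2$. Otherwise choose a brick $R$ with $\Ext^1(R,R)\ne0$. Such a brick is regular. No $\sT(\tau^mR)$ is f.f., since otherwise $\Filt(\tau^mR)$ would be the module category of a local hereditary finite dimensional algebra other than $k$, by Proposition \ref{known}(c),(e).

If $Q$ is extended Dynkin, every torsion class is pairwise finite, so (b) fails. Let $Q$ be wild, and let $\mathcal I$ be the class of preinjective modules. Almost all indecomposable preinjective modules are sincere. So $\mathcal I|_{ij}$ has finitely many indecomposables, and equals $(\lp N_{ij})|_{ij}$ for some $N_{ij}\in\cS_{ij}$ without preinjective summands. For large $m$ we have $\Hom(\tau^mR,N_{ij})=0$ \cite{Ke}. Then $\sT(\tau^mR)|_{ij}\subset\mathcal I|_{ij}$, so $\sT(\tau^mR)$ is pairwise finite and (b) fails again. This recovers the classification in \cite{IRTT}.
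\end{example}

\end{document}
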